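\documentclass[11pt]{article}

\usepackage[paper=letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\algtext*{EndFor}
\floatname{algorithm}{Pseudocode}

\newtheorem{GlobalTheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A Short Proof for Approximating Generalized Network Design
under (Dis)economies of Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Generalized network design (GND)} asks to serve each of $N$ requests by
a feasible set of resources so as to minimize a sum of load dependent resource
costs.
Emek, Kutten, Lavi, and Shi proved that if every resource charges a startup
cost plus a sum of powers of its load, then an approximation oracle for a
single request yields an approximation algorithm for the whole problem.
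The ratio depends only on the oracle and on the parameters of the cost
functions.
Their proof is game theoretic.
The later proofs, due to Nagarajan and Wang and to Li, Li, and Nagarajan, pass
to an auxiliary instance with convex costs and run a modified greedy algorithm
on it.

This paper proves the full theorem with neither an auxiliary instance nor a
modified algorithm:
(1)
the algorithm is plain greedy on the given costs, so it is deterministic, has
no parameters, and calls the oracle once per request;
and
(2)
the analysis sums one inequality over the resources, and this inequality
follows from the definition of convexity and the growth rate of a power.
\end{abstract}

\noindent
\textbf{Keywords:}
Approximation algorithms, generalized network design, (dis)economies of scale,
greedy algorithm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
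\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Generalized Network Design.}
The input of a \emph{generalized network design (GND)} problem \cite{EKLS}
consists of a finite set $E$ of \emph{resources} and $N$ \emph{requests}.
Request $i \in [N]$ comes with a nonempty collection $P_{i} \subseteq 2^{E}$
of \emph{replies}, succinctly represented by $\operatorname{poly}(|E|)$ bits,
and with \emph{weights} $w_{i}(e) \in \mathbb{Z}_{\geq 1}$ that may vary
arbitrarily with $e \in E$.
A solution $p = (p_{1}, \dots, p_{N})$ picks a reply $p_{i} \in P_{i}$ for
each request.
It places the \emph{load}
$l_{e}^{p} = \sum_{i : e \in p_{i}} w_{i}(e)$
on resource $e$, and the goal is to minimize the \emph{total cost}
$C(p) = \sum_{e \in E} F_{e}(l_{e}^{p})$.
Typically, $E$ is the edge set of a graph and the replies are the paths or
Steiner trees that connect given terminals.

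\paragraph{(Dis)economies of Scale.}
A device with adjustable speed spends a fixed amount of energy on being
switched on, and a further amount that is superlinear in its load \cite{AAZZ}.
Emek et al.\ \cite{EKLS} model this by \emph{real exponent polynomial (REP)}
cost functions.
For constants $\alpha_{1}, \dots, \alpha_{q} > 1$, these are given by
$F_{e}(0) = 0$ and
\[
F_{e}(x) \, = \, \sigma_{e} + \sum_{j \in [q]} \xi_{e, j} \cdot x^{\alpha_{j}}
\qquad \text{for } x > 0 \, ,
\]
where the \emph{startup cost} $\sigma_{e}$ and the coefficients $\xi_{e, j}$
are non-negative, and each resource has at least one positive coefficient.
The startup cost rewards sharing a resource and the powers penalize it, so in
general $F_{e}$ is neither concave nor convex.
The guarantees below are stated in terms of
\[
\alpha \, = \, \max_{j \in [q]} \alpha_{j}
\qquad \text{and} \qquad
\gamma \, = \, \max_{e \in E} \; \min_{j : \, \xi_{e, j} > 0}
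\left( \frac{\sigma_{e}}{\xi_{e, j}} \right)^{1 / \alpha_{j}} .
\]

\paragraph{Approximation Framework.}
The reply collections are accessed through a \emph{reply $\varrho$-oracle},
$\varrho \geq 1$.
This is an efficient procedure whose input is a collection $P_{i}$ and a
\emph{toll function} $\tau : E \rightarrow \mathbb{R}_{> 0}$.
Writing $\tau(r) = \sum_{e \in r} \tau(e)$, its output is a reply
$r \in P_{i}$ with $\tau(r) \leq \varrho \cdot \tau(r')$ for all
$r' \in P_{i}$.
For instance, a shortest path algorithm is a reply $1$-oracle for routing
requests.
The purpose of this paper is to give a short proof of the following theorem.

\begin{GlobalTheorem} \label{theorem:main}
Every GND problem with REP cost functions whose requests admit a reply
$\varrho$-oracle has a deterministic combinatorial algorithm with
approximation ratio
\[
2 \varrho \gamma + (6 \alpha \varrho)^{\alpha} \, .
\]
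The algorithm makes $N$ oracle calls and $O(q N |E|)$ other arithmetic
operations, and it is strongly polynomial whenever the oracle is.
\end{GlobalTheorem}

This contains the main theorem of Emek et al.\ \cite[Thm.~1]{EKLS}, which
provides, under the same hypotheses and for constant $q$ and $\alpha$, a
randomized strongly polynomial algorithm whose ratio is
$O(\varrho^{\alpha + 1} + \varrho \gamma)$ with high probability.

\subsection{Comparison to Existing Results}
\label{sec:comparison}

\paragraph{Proofs of the Theorem.}
Table~\ref{tab:comparison} lists the earlier proofs.
The original one \cite{EKLS} simulates best response dynamics in a game with
Shapley cost shares.
It needs a smoothness bound, a bounded potential function, a convergence
analysis, and a sampling scheme for the shares.
Nagarajan and Wang \cite{NW} obtained a deterministic online algorithm with
ratio $O(\varrho^{\alpha} + \varrho \gamma)$.
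They reduce REP costs to costs with one power, reduce those to pure powers,
and analyze a modified greedy rule through convex duality.

The simplest earlier argument known to us, and the closest to ours, is that of
Li, Li, and Nagarajan \cite{LLN}.
For pure powers, they give a tight elementary analysis of plain greedy.
For startup costs, they retain the reduction of \cite{NW}, which splits each
resource into a linear copy and a power copy.
They then reweight the copies by exponent dependent coefficients that are tuned
to $\varrho$, analyze greedy on the reweighted objective (using monotone
increments, superadditivity, and a mixing inequality), and translate the linear
and non-linear parts back separately.
Their theorem concerns one power per resource, so REP costs call for the other
reduction of \cite{NW} as well.

The proof given here needs neither reduction, no reweighting, and none of those
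three lemmas.
To the best of our knowledge, it is also the first to show that unmodified
greedy attains the ratio $O(\varrho^{\alpha} + \varrho \gamma)$.
The ratio itself is not new, and the base of the exponential term is smaller
in \cite{NW, LLN}.

\begin{table}
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
paper & algorithm & run on & approx.\ ratio \\
\hline
\cite{EKLS} & best response dynamics & cost sharing game &
$O(\varrho \gamma + \varrho^{\alpha + 1})$, $\alpha$ fixed \\
\hline
\cite{NW} & greedy, modified tolls & auxiliary convex instance &
$O(\varrho \gamma + (2.72 \, \alpha \varrho)^{\alpha})$ \\
\hline
\cite{LLN} ($q = 1$) & greedy, reweighted costs & auxiliary convex instance &
$O(\alpha \varrho \gamma + (1.45 \, \alpha \varrho)^{\alpha})$ \\
\hline
this paper & greedy & given instance &
$2 \varrho \gamma + (6 \alpha \varrho)^{\alpha}$ \\
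\hline
\end{tabular}
\caption{\label{tab:comparison}%
Algorithms for GND with startup costs and a reply $\varrho$-oracle.}
\end{table}

\paragraph{Greedy Load Balancing and Smoothness.}
Several of our ingredients are borrowed.
The greedy rule and its comparison with the marginal costs of the optimal
choices are classical in $\ell_{p}$ load balancing \cite{AAGKKV, Car}.
Bounding those marginal costs by a multiple of the optimum plus a fraction of
the algorithm's own cost is the pattern of Roughgarden's smoothness arguments
\cite{Rou}, which Thang \cite{Tha} formulated for greedy under general cost
functions.
Lemma~\ref{lemma:resource} is an inequality of this type.
Charging the startup cost to each unit of optimal load, together with the
estimate of Lemma~\ref{lemma:startup} (up to a constant), comes from
\cite[Sec.~6]{EKLS}.
Our contribution is the direct proof of Lemma~\ref{lemma:resource} for the
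original, non-convex costs.
No result of these papers is used as a black box.

\subsection{Paper Organization}
Sec.~\ref{sec:preliminaries} fixes the notation and Sec.~\ref{sec:overview}
explains the idea.
The algorithm is stated in Sec.~\ref{sec:algorithm}, and
Sec.~\ref{sec:analysis} contains the entire analysis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix an instance and an optimal solution $p^{*}$, with loads $l_{e}^{*}$ and
total cost $C^{*}$.
For real $x \geq 0$, let
$h_{e}(x) = \sum_{j \in [q]} \xi_{e, j} \cdot x^{\alpha_{j}}$.
This function is non-negative, increasing, and convex, and by definition
\begin{equation} \label{equation:basic}
h_{e}(x) \, \leq \, F_{e}(x) \, \leq \, \sigma_{e} + h_{e}(x)
\qquad \text{and} \qquad
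h_{e}(t x) \, \leq \, t^{\alpha} h_{e}(x) \quad \text{for all } t \geq 1 \, .
\end{equation}
Raising a load to a constant power counts as one arithmetic operation.
This convention is implicit in \cite{EKLS}, whose algorithm also evaluates the
functions $F_{e}$ (see Remark~\ref{remark:precision} for finite precision).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical Overview}
\label{sec:overview}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Greedy pays at most $\varrho$ times the tolls that it quotes to the optimal
replies, so it suffices to bound these tolls on each resource $e$.
They are quoted at different loads, but we measure all of them against a single
level $z$: the larger of greedy's final load and $K l_{e}^{*}$, where $K$ is a
large multiple of $\varrho$.
Below this level, a unit of weight costs at most
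$\sigma_{e} + O(h_{e}(z) / z)$.
The optimum has at most $z / K$ units on $e$, so their tolls add up to
$\sigma_{e} l_{e}^{*}$ plus a small fraction of $h_{e}(z)$.
By the choice of $z$, the amount $h_{e}(z)$ is covered either by greedy's own
cost on $e$ or by $K^{\alpha}$ times the optimum's.

The term $\sigma_{e} l_{e}^{*}$ exceeds the optimum's cost by a factor of at
most $\gamma$.
Since this loss falls on the optimum's side of the inequality, it is
\emph{added} to $K^{\alpha}$.
In \cite{NW, LLN}, the factor $\gamma$ is lost when the algorithm's solution is
translated back from the convex instance.
There it would \emph{multiply} the ratio, and greedy has to be modified to
prevent this.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm Description}
\label{sec:algorithm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
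\texttt{Alg-Greedy} (Pseudocode~\ref{algorithm:greedy}) serves the requests in
an arbitrary order, using the marginal costs as tolls.
Each $F_{e}$ is strictly increasing, so the tolls are positive, as the oracle
requires.

\begin{algorithm}[H]
\caption{\texttt{Alg-Greedy}} \label{algorithm:greedy}
\begin{algorithmic}[1]
\State $l_{e} \leftarrow 0$ for all $e \in E$
\For{$i = 1, \dots, N$}
  \State $\tau_{i}(e) \leftarrow F_{e}(l_{e} + w_{i}(e)) - F_{e}(l_{e})$
  for all $e \in E$
  \State $p_{i} \leftarrow$ the oracle's reply for $P_{i}$ and $\tau_{i}$
  \State $l_{e} \leftarrow l_{e} + w_{i}(e)$ for all $e \in p_{i}$
\EndFor
\State \Return $p = (p_{1}, \dots, p_{N})$
\end{algorithmic}
\end{algorithm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analyzing \texttt{Alg-Greedy}}
\label{sec:analysis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
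Let $p$ be the output of \texttt{Alg-Greedy} and set $K = 6 \alpha \varrho$.

\begin{lemma} \label{lemma:startup}
For every $e \in E$ and $y > 0$, we have
$\sigma_{e} y \leq \gamma F_{e}(y)$.
\end{lemma}
\begin{proof}
If $y \leq \gamma$, use $\sigma_{e} \leq F_{e}(y)$.
Otherwise, the definition of $\gamma$ provides a $j$ with
$\sigma_{e} \leq \xi_{e, j} \gamma^{\alpha_{j}}$, hence
$\sigma_{e} y
\leq \xi_{e, j} \gamma^{\alpha_{j}} y
\leq \gamma \, \xi_{e, j} y^{\alpha_{j}}
\leq \gamma F_{e}(y)$.
\end{proof}

\begin{lemma} \label{lemma:resource}
Every resource $e \in E$ satisfies
\[
\sum_{i : \, e \in p_{i}^{*}} \tau_{i}(e)
\, \leq \,
\gamma F_{e}(l_{e}^{*}) +
\frac{F_{e}(l_{e}^{p}) + K^{\alpha} F_{e}(l_{e}^{*})}{2 \varrho} \, .
\]
\end{lemma}
\begin{proof}
Assume that $l_{e}^{*} > 0$, since otherwise the sum is empty, and let
$z = \max \{ l_{e}^{p}, K l_{e}^{*} \}$.
Consider a request $i$ with $e \in p_{i}^{*}$.
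Write $w = w_{i}(e)$ and let $x \leq z$ be the load on $e$ just before $i$ is
served.
As $w \leq l_{e}^{*} \leq z / K$, the number $\theta = \alpha w / z$ lies in
$[0, 1]$, and
\[
h_{e}(x + w)
\, \leq \,
(1 - \theta) \, h_{e}(x) + \theta \, h_{e}(x + z / \alpha)
\, \leq \,
h_{e}(x) + 3 \theta \, h_{e}(z) \, .
\]
Here the first transition is convexity, and the second follows from
(\ref{equation:basic}) because $x + z / \alpha \leq (1 + 1 / \alpha) z$ and
$(1 + 1 / \alpha)^{\alpha} < 3$.
Using (\ref{equation:basic}) and $w \geq 1$, we get
\[
\tau_{i}(e)
\, \leq \,
\sigma_{e} + h_{e}(x + w) - h_{e}(x)
\, \leq \,
w \cdot \left( \sigma_{e} + \frac{3 \alpha \, h_{e}(z)}{z} \right) .
\]
The weights of these requests add up to
$l_{e}^{*} \leq z / (6 \alpha \varrho)$, so their tolls add up to at most
$\sigma_{e} l_{e}^{*} + h_{e}(z) / (2 \varrho)$.
Finally, $\sigma_{e} l_{e}^{*} \leq \gamma F_{e}(l_{e}^{*})$ by
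Lemma~\ref{lemma:startup}, and
$h_{e}(z)
\leq h_{e}(l_{e}^{p}) + h_{e}(K l_{e}^{*})
\leq F_{e}(l_{e}^{p}) + K^{\alpha} F_{e}(l_{e}^{*})$
by (\ref{equation:basic}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We have
\[
C(p)
\, = \,
\sum_{i \in [N]} \tau_{i}(p_{i})
\, \leq \,
\varrho \sum_{i \in [N]} \tau_{i}(p_{i}^{*})
\, \leq \,
\varrho \gamma \, C^{*} + \frac{C(p) + K^{\alpha} C^{*}}{2} \, ,
\]
where the first transition holds since serving request $i$ raises the total
cost by exactly $\tau_{i}(p_{i})$, the second is the oracle's guarantee, and
the third is Lemma~\ref{lemma:resource} summed over $e \in E$.
Rearranging yields $C(p) \leq (2 \varrho \gamma + K^{\alpha}) \, C^{*}$.

Each of the $N$ iterations makes one oracle call and $O(q |E|)$ arithmetic
operations.
The numbers stay of polynomial size, as every load is a sum of at most $N$
input weights and every toll is a difference of two cost values.
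\end{proof}

\begin{remark} \label{remark:precision}
Irrational powers need not be computed exactly.
For $a \geq 1$, we have
\[
w (x + w)^{a - 1}
\, \leq \,
(x + w)^{a} - x^{a}
\, \leq \,
a w (x + w)^{a - 1} \, .
\]
In each toll, replace $(x + w)^{\alpha_{j}} - x^{\alpha_{j}}$ by a rational
number that underestimates $w (x + w)^{\alpha_{j} - 1}$ by a factor of at most
$2$.
The new tolls lie between $\tau_{i}(e) / (2 \alpha)$ and $\tau_{i}(e)$, so the
oracle's replies are $2 \alpha \varrho$-approximate for the true tolls.
The analysis then applies with $2 \alpha \varrho$ in place of $\varrho$, and
the ratio remains $O(\varrho^{\alpha} + \varrho \gamma)$ for constant $\alpha$.
\end{remark}

\begin{remark}
\texttt{Alg-Greedy} is an online algorithm, and the proof is unchanged if the
weights are reals that are at least $1$ and each resource has its own
exponents in $[1, \alpha]$.
It therefore also covers the setting of \cite{NW, LLN}.
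\end{remark}

\end{document}
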